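# A short proof of well-posedness and persistence for the μ-Hunter–Saxton equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin, Lenells and Misiołek proved that the μHS equation is locally well-posed in $H^s$ for every $s>3/2$, and that solutions persist while their $C^1$ norm is bounded. We give a short, self-contained proof. The nonlinear problem is solved once, in $C^1$, as an ordinary differential equation. A linear equation $\rho_{tt}=V\rho$ then yields $H^s$ regularity, continuous dependence and persistence together. No mollifier, commutator estimate, Moser inequality or conservation law is needed.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, $\mu(f)=\int_0^1 f\,dx$ and $A=\mu-\partial_x^2$. The spaces $C^k$ and $H^s$ consist of real functions on $\mathbb T$. As in [KLM], the Cauchy problem for the μHS equation
$$-u_{txx}=-2\mu(u)u_x+2u_xu_{xx}+uu_{xxx}$$
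is understood in the form
$$u_t+uu_x=-A^{-1}\partial_x h,\qquad h=2\mu(u)u+\tfrac12u_x^2,\qquad u(0)=u_0. \tag{1}$$
A *classical solution* on an interval $J\ni0$ is a function in $C^1(J\times\mathbb T)$ that satisfies (1).

**Theorem 1.** *Let $s>3/2$ be real and let $u_0\in H^s$. There are an open interval $I=(T_-,T_+)\ni0$ and a solution*
$$u\in C(I,H^s)\cap C^1(I,H^{s-1})$$
*of (1) with the following properties.*

*(a) Uniqueness. Every classical solution with datum $u_0$ is a restriction of $u$. In particular, $I$ does not depend on $s$.*

*(b) Continuous dependence. Let $J\subset I$ be a compact interval containing $0$. All data in some $H^s$-neighbourhood of $u_0$ have solutions on $J$, and the data-to-solution map is continuous into $C(J,H^s)\cap C^1(J,H^{s-1})$.*

*(c) Persistence. If $T_+<\infty$, then $\|u(t)\|_{C^1}$ is unbounded on $[0,T_+)$. The same holds at $T_-$.*

Solutions in $C(J,H^s)\cap C^1(J,H^{s-1})$ are classical, by Sobolev embedding. So Theorem 1 contains [KLM, Theorem 5.1], the main result of that paper on the Cauchy problem.

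### Previous work

The proof in [KLM] follows Ebin–Marsden [EM] and Misiołek [M]. It has three parts.

1. The Lagrangian vector field is shown to be $C^1$ on the $H^s$ diffeomorphism group, by computing and estimating the derivatives of conjugated operators.
2. A composition and inversion lemma is quoted from [M].
3. Persistence is proved by a separate, mollified $H^s$ energy estimate, which uses commutator and Moser estimates.

Lenells, Misiołek and Tığlay [LMT] use the same scheme for related equations. Escher and Kolev [EK] prove smoothness of the vector field in part 1 for a large class of metrics. A two-component extension of (1) has been treated by Kato's semigroup theory [LY] and by transport estimates in Besov spaces [Liu].

The simplest treatments I know work in $C^k$. Well-posedness in $C^1$ is proved for the Camassa–Holm equation in [M, LP] and for the Hunter–Saxton equation in [T]. Both [LP] and [T] change variables in the nonlocal term, as we do.

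The substitution $\rho=\sqrt{\eta_x}$, where $\eta$ is the flow of $u$, comes from Lenells [Le]. Lee [Lee] used it to continue Camassa–Holm flows in $C^k$. For μHS it was used by Deng and Chen (see [P, §5]) and by Preston [P]. Equation (7) below appears in [P], where it is solved as a nonlinear equation under the constraint $\mu(\rho^2)=1$, for $C^2$ data. Preston also notes that its coefficient is one derivative smoother than $\rho$.

### What is new

The contribution is the proof. We use (7) only after the $C^1$ solution has been constructed, and we read it as a *linear* equation with a known coefficient. Linear equations do not blow up, and their solutions depend continuously on the coefficients. One short induction therefore gives regularity and continuous dependence in $H^s$ on the whole $C^1$ lifespan.

This removes part 3 entirely. It replaces part 1 by the inspection of one formula in $C^1$, with no derivative of the vector field to compute and no constraint to propagate. What is needed from part 2 is standard (see [IKT]), and we prove it in Section 3 for all real $s$.

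Section 5 is not needed for Theorem 1. It recovers the other results on the Cauchy problem in [KLM], and gives a short proof of Preston's breakdown criterion.

### Background used

Besides calculus and basic Fourier series, we use two textbook facts about ordinary differential equations in Banach spaces [D, Chapter X].

* A smooth vector field on an open set has unique maximal solutions. Its flow has open domain and is smooth. A maximal solution cannot converge to a point of the open set at a finite endpoint of its interval.
* A linear equation with norm-continuous coefficients on a compact interval has a unique solution on the whole interval. The solution depends continuously on the coefficients and the initial value.

## 2. The nonlinear problem in $C^1$

Let
$$\mathcal D=\{\eta:\mathbb R\to\mathbb R\ :\ \eta-\mathrm{id}\in C^1,\ \eta_x>0\},$$
an open subset of the affine Banach space $\mathrm{id}+C^1$. For $\eta\in\mathrm{id}+C^1$ and $g\in C^0$, define the periodic function
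$$B(\eta,g)(x)=\int_x^{x+1}\bigl(\eta(y)-\eta(x)-\tfrac12\bigr)\,g(y)\,dy .$$
Since $\eta(x+1)=\eta(x)+1$, differentiation gives
$$\partial_xB(\eta,g)=g-\mu(g)\,\eta_x. \tag{2}$$
Hence $(\eta-\mathrm{id},g)\mapsto B(\eta,g)$ is the sum of a bounded linear map and a bounded bilinear map from $C^1\times C^0$ to $C^1$.

The function $B(\mathrm{id},h)(x)=\int_0^1(z-\frac12)h(x+z)\,dz$ has mean zero and derivative $h-\mu(h)$. It therefore equals $-A^{-1}\partial_xh$.

Now let $u\in C^1$, $\eta\in\mathcal D$ and $U=u\circ\eta$, and let $h$ be as in (1). Since $\mu(u)=\mu(U\eta_x)$, the function $(h\circ\eta)\eta_x$ equals
$$g(\eta,U):=2\mu(U\eta_x)\,U\eta_x+\frac{U_x^2}{2\eta_x}.$$
Substituting $\eta(y)$ for $y$ in the integral defining $B(\mathrm{id},h)$, we obtain
$$(-A^{-1}\partial_xh)\circ\eta=B\bigl(\eta,g(\eta,U)\bigr). \tag{3}$$

Consider the system
$$\eta_t=U,\qquad U_t=B\bigl(\eta,g(\eta,U)\bigr),\qquad (\eta,U)(0)=(\mathrm{id},u_0). \tag{4}$$
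Its right side is built from bounded linear and bilinear maps and from inversion in the Banach algebra $C^0$. It is thus a smooth vector field on $\mathcal D\times C^1$. For $u_0\in C^1$, let $I=I(u_0)=(T_-,T_+)$ be the interval of the maximal solution.

**Proposition 2.** *For $u_0\in C^1$, the function $u=U\circ\eta^{-1}$ is a classical solution of (1) on $I$, and it has properties (a) and (c).*

*Proof.* The map $(t,x)\mapsto(t,\eta(t,x))$ is a $C^1$ diffeomorphism, so $u\in C^1(I\times\mathbb T)$. The chain rule gives $U_t=(u_t+uu_x)\circ\eta$. With (3) and (4), this yields (1).

Conversely, let $u$ be any classical solution on an interval $J$. Its flow, defined by $\eta_t=u\circ\eta$ and $\eta(0)=\mathrm{id}$, exists on $J$ because $\mathbb T$ is compact. The flow is $C^1$ in $(t,x)$, and
$$\eta_x(t,x)=\exp\int_0^t u_x(\tau,\eta(\tau,x))\,d\tau. \tag{5}$$
So $(\eta,u\circ\eta)$ is a continuous curve in $\mathcal D\times C^1$. By the chain rule and (3), it satisfies the time-integrated form of (4) at every $x$. The integrand is continuous with values in $C^1\times C^1$, so the curve solves (4) in the Banach space sense. Uniqueness for (4) gives (a).

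Finally, suppose that $T_+<\infty$ and that $\|u(t)\|_{C^1}\le K$ on $[0,T_+)$. By (5),
$$e^{-KT_+}\le\eta_x\le e^{KT_+}.$$
Thus $U$, $U_x=(u_x\circ\eta)\eta_x$ and $g$ are bounded. By (2) and the bound $|B|\le\frac12\|g\|_\infty$, the right side of (4) is bounded in $C^1\times C^1$. Hence $(\eta,U)$ converges as $t\uparrow T_+$, and the limit lies in $\mathcal D\times C^1$. This contradicts maximality. The argument at $T_-$ is the same. ∎

## 3. Three facts about Sobolev spaces

Write $\langle k\rangle=1+|k|$ and $\|f\|_\sigma^2=\sum_k\langle k\rangle^{2\sigma}|\hat f(k)|^2$, so that $\|f\|_{\sigma+1}\simeq\|f\|_0+\|f'\|_\sigma$. For $r>1/2$, Cauchy–Schwarz gives $\|\hat f\|_{\ell^1}\le C\|f\|_r$, and hence $H^r\subset C^0$. For $0<\sigma<1$, Parseval's identity and scaling give
$$\int_0^1\!\!\int_{\mathbb R}\frac{|f(y)-f(x)|^2}{|y-x|^{1+2\sigma}}\,dy\,dx=c_\sigma\sum_k|k|^{2\sigma}|\hat f(k)|^2, \tag{6}$$
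where $c_\sigma=\int_{\mathbb R}|e^{2\pi iz}-1|^2|z|^{-1-2\sigma}dz\in(0,\infty)$. Let $\mathcal D^s=\mathcal D\cap(\mathrm{id}+H^s)$, with the $H^s$ topology.

**Lemma 3.** *Let $r>1/2$.*

*(i) For $0\le\sigma\le r$ we have $\|fg\|_\sigma\le C\|f\|_r\|g\|_\sigma$. In particular, $H^r$ is a Banach algebra.*

*(ii) The map $q\mapsto1/q$ is smooth from $\{q\in H^r:q>0\}$ to $H^r$.*

*(iii) For $0\le\sigma\le r+1$, the map $(f,\eta)\mapsto f\circ\eta^{-1}$ is continuous from $H^\sigma\times\mathcal D^{r+1}$ to $H^\sigma$.*

*Proof.* (i) Separating the cases $|k|\le|l|$ and $|k|>|l|$ shows that
$$\langle k+l\rangle^\sigma\le2^\sigma\bigl(\langle l\rangle^\sigma+\langle k\rangle^r\langle l\rangle^{\sigma-r}\bigr).$$
Young's inequality $\ell^1*\ell^2\subset\ell^2$ and Cauchy–Schwarz then give
$$\|fg\|_\sigma\le2^\sigma\Bigl(\|\hat f\|_{\ell^1}\|g\|_\sigma+\|f\|_r\,\|\langle\cdot\rangle^{\sigma-r}\hat g\|_{\ell^1}\Bigr)\le C\|f\|_r\|g\|_\sigma .$$

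(ii) Inversion is smooth in any Banach algebra, so it suffices to show that $1/q\in H^r$. For $r<1$ this follows from (6), because $|1/q(y)-1/q(x)|\le C|q(y)-q(x)|$.

For $r\ge1$, the identity $(1/q)'=-(1/q)^2q'$ gives $1/q\in H^1$. If $1/q\in H^k$ for an integer $k\ge1$, the same identity and (i) give $1/q\in H^{\min(k+1,r)}$. Induction on $k$ finishes the proof.

(iii) First let $0\le\sigma<1$. Changing variables in the $L^2$ norm and in (6) gives
$$\|f\circ\eta^{-1}\|_\sigma\le C\|f\|_\sigma,$$
where $C$ depends only on $\sigma$ and on positive upper and lower bounds for $\eta_x$.

Let $(f_n,\eta_n)\to(f,\eta)$. Then
$$\|\eta_n^{-1}-\eta^{-1}\|_\infty\le\|1/\eta_x\|_\infty\|\eta_n-\eta\|_\infty\to0.$$
Let $p$ be a trigonometric polynomial. The formula $(p\circ\eta^{-1})'=(p'/\eta_x)\circ\eta^{-1}$ and uniform continuity show that $p\circ\eta_n^{-1}\to p\circ\eta^{-1}$ in $C^1$, hence in $H^\sigma$. Therefore
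$$\limsup_n\|f_n\circ\eta_n^{-1}-f\circ\eta^{-1}\|_\sigma\le2C\|f-p\|_\sigma,$$
and the right side can be made arbitrarily small.

Now let $1\le\sigma\le r+1$. By (i) and (ii), $f'/\eta_x\in H^{\sigma-1}$ depends continuously on $(f,\eta)$. Since $(f\circ\eta^{-1})'=(f'/\eta_x)\circ\eta^{-1}$, the case $\sigma$ follows from the cases $0$ and $\sigma-1$. ∎

## 4. The linear equation, and the proof of Theorem 1

Put $\rho=\sqrt{\eta_x}$. Then $U_x=\eta_{tx}=2\rho\rho_t$, so $U_x^2/(2\eta_x)=2\rho_t^2$. By (2) and (4),
$$2\rho\rho_{tt}+2\rho_t^2=U_{tx}=2\mu(U\eta_x)\,U\rho^2+2\rho_t^2-\mu(g)\rho^2 .$$
The terms $2\rho_t^2$ cancel. Thus, at each $x$,
$$\rho_{tt}=V\rho,\qquad\rho(0)=1,\qquad\rho_t(0)=\tfrac12u_0', \tag{7}$$
where
$$V=aU+b,\qquad a=\mu(U\eta_x),\qquad b=-\tfrac12\mu(g).$$
The numbers $a$ and $b$ do not depend on $x$, and they are continuous functions of $(\eta,U)\in\mathcal D\times C^1$. So $V$ is as regular as $U$, while (7) controls $U_x$. We iterate this gain of one derivative.

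Fix a compact interval $J\ni0$, and let
$$N=\{u_0\in H^s:J\subset I(u_0)\}.$$
Since $H^s$ embeds in $C^1$, the set $N$ is open, and $(t,u_0)\mapsto(\eta,U)$ is continuous from $J\times N$ to $\mathcal D\times C^1$.

Call a quantity *$H^r$-continuous* if it is a continuous map from $J\times N$ to $H^r$. As $J$ is compact, this is the same as being a continuous map from $N$ to $C(J,H^r)$. We already know that $U$ is $H^1$-continuous.

**Claim.** *Let $1/2<r\le s-1$. If $U$ is $H^r$-continuous, then $U$ and $\eta-\mathrm{id}$ are $H^{r+1}$-continuous.*

Indeed, $V=aU+b$ is $H^r$-continuous, and $u_0'\in H^r$ depends continuously on $u_0$. Regard (7) as a linear equation in the Banach algebra $H^r$, with $V$ given. It has a solution on all of $J$, and this solution and its time derivative are $H^r$-continuous. At each $x$ it solves the same scalar initial value problem as $\rho$, so it equals $\rho$. Hence $\eta_x=\rho^2$ and $U_x=2\rho\rho_t$ are $H^r$-continuous. This proves the claim.

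Apply the claim with $r=\min(k,s-1)$ for $k=1,2,\dots$. After finitely many steps, $U$ and $\eta-\mathrm{id}$ are $H^s$-continuous. By Lemma 3(iii), so is $u=U\circ\eta^{-1}$.

By Lemma 3(i), and since $A^{-1}\partial_x$ is a bounded Fourier multiplier,
$$u_t=-uu_x-A^{-1}\partial_xh$$
is $H^{s-1}$-continuous. Since $u(t)=u_0+\int_0^tu_t\,d\tau$, the map $u_0\mapsto u$ is continuous from $N$ to $C(J,H^s)\cap C^1(J,H^{s-1})$.

This proves (b). As $J$ was arbitrary, the solution has the stated regularity on the entire interval $I(u_0)$ of Proposition 2. That proposition gives (a) and (c). Theorem 1 is proved. ∎

## 5. Further consequences

### The flow and the exponential map

The following statement contains Theorem 5.2 and Corollary 5.3 of [KLM].

**Corollary 4.** *For $s>3/2$, the solution $(\eta,\eta_t)\in\mathcal D^s\times H^s$ depends smoothly on $(t,u_0)$. The map $\exp(u_0)=\eta(1)$ is a smooth diffeomorphism from a neighbourhood of $0$ in $H^s$ onto a neighbourhood of $\mathrm{id}$ in $\mathcal D^s$.*

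*Proof.* By Lemma 3(i) and (ii), $g$ is smooth from $\mathcal D^s\times H^s$ to $H^{s-1}$. By (2), $B$ is a continuous polynomial map from $(\mathrm{id}+H^s)\times H^{s-1}$ to $H^s$. So (4) is also a smooth equation on $\mathcal D^s\times H^s$. Our solution is continuous in that space by Section 4, so it solves the equation there. This gives smooth dependence.

The zero datum has a global solution, so $\exp$ is defined near $0$. Since $g$ is quadratic in $U$, we have $\exp(tu_0)=\eta(t)$ for small $t$. Thus $d\exp_0$ is the identity, and the inverse function theorem applies. ∎

### The lifespan

The global existence half of the next theorem is due to [KLM], and the converse is due to Preston [P]. It is the analogue of McKean's theorem for the Camassa–Holm equation [McK]; see also [JNZ]. We use the usual Riccati inequality and momentum identity, and then obtain breakdown from one double integral.

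**Theorem 5.** *Let $u_0\in C^2$ and $m_0=\mu(u_0)-u_0''$. If $m_0$ does not change sign, then $I=\mathbb R$. If $m_0$ changes sign, then $T_+<\infty$, the solution stays bounded, and $\min_x u_x\to-\infty$ as $t\uparrow T_+$.*

*Proof.* **A Riccati inequality.** Integrating (1) over $\mathbb T$ shows that $a=\mu(u)$ is constant. The quantity $E=\mu(u_x^2)=4\mu(\rho_t^2)$ is also constant, because
$$E'=8\mu(V\rho\rho_t)=4\mu\bigl((aU+b)U_x\bigr)=0.$$
Hence $|U-a|\le\sqrt E$ and $b=-a^2-E/4$. So $u$ is bounded, and $4|V|\le K^2$ for some constant $K>0$.

Let $w=u_x\circ\eta=(\log\eta_x)_t=2\rho_t/\rho$. By (7),
$$w_t=2V-\tfrac12w^2\le\tfrac12(K^2-w^2).$$
Thus $w$ is bounded above for $t\ge0$. If $w(t,x)<-K$ at some point, then $w(\cdot,x)$ decreases from then on, and the inequality forces $T_+<\infty$.

It follows that if $T_+=\infty$, then $w$ is bounded for $t\ge0$. If $T_+<\infty$, then $w$ is unbounded below by (c), and the monotonicity just noted gives $\min_xw\to-\infty$.

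**The momentum identity.** Solving (7) in the algebra $C^1$ shows that $\rho\in C^2(I,C^1)$. Therefore
$$(\eta_xw_x)_t=2(\rho\rho_{tx}-\rho_t\rho_x)_t=2V_x\rho^2=2aU_x\eta_x=(a\eta_x^2)_t.$$
Integrating from $t=0$ gives
$$w_x=a\eta_x-\frac{m_0}{\eta_x}. \tag{8}$$

**No change of sign.** Integrating (8) over $\mathbb T$ gives $\mu(m_0/\eta_x)=a$. Since $m_0$ has one sign, $\mu(|w_x|)\le2|a|$. At each time $w$ has a zero, so $|u_x|\le2|a|$. By (c), $I=\mathbb R$.

**Change of sign.** By the symmetry $u(t,x)\mapsto-u(t,-x)$, we may assume $a\ge0$. Choose an interval $L$ on which $m_0\le-\delta<0$. By (8), $w_x\ge\delta/\eta_x$ on $L$. For $x<y$ in $L$, Cauchy–Schwarz and $\int_L\eta_x\le1$ give
$$\partial_t\log\frac{\eta_x(t,y)}{\eta_x(t,x)}=w(t,y)-w(t,x)\ge\delta\int_x^y\frac1{\eta_x}\ge\delta(y-x)^2.$$
Hence, for $0\le t<T_+$,
$$\iint_{x,y\in L,\ x<y}e^{\delta(y-x)^2t}\,dx\,dy\ \le\ \Bigl(\int_L\eta_x\Bigr)\Bigl(\int_L\frac1{\eta_x}\Bigr)\ \le\ \frac2\delta\,\|w(t)\|_\infty .$$
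If $T_+=\infty$, the left side tends to infinity while the right side stays bounded. So $T_+<\infty$. ∎

Since the lifespan does not depend on $s$, Theorem 5 contains the global existence result [KLM, Theorem 5.5]. It also gives the blow-up result [KLM, Proposition 5.6]. Indeed, a nonzero datum with $4|a|\le\|u_0'\|_{L^2}$ violates the bound $|u_0'|\le2|a|$, so its momentum $m_0$ changes sign.
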